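# Chow motives without weight gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wildeshaus constructed the interior motive of a smooth variety, a Chow motive on which correspondences act, assuming that the boundary motive avoids weights $-1$ and $0$. We show that, with no assumption on weights, the morphism from the motive to the motive with compact support factors through a Chow motive, equivariantly for any finitely generated commutative algebra of correspondences. This holds in dimension at most three, and in any dimension if the boundary motive is finite dimensional. For the interior motive itself, we replace the assumption by a necessary and sufficient condition on a single cycle class. Modulo an adequate equivalence relation, the condition holds for all smooth varieties if and only if the relation is numerical equivalence.

Math. Subj. Class.: 14F42 (14C15, 14C25, 18E30).

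## 0 Introduction

Let $X$ be a smooth variety. The canonical morphism $M(X)\to M^c(X)$ from its motive to its motive with compact support factors through the Chow motive of any smooth compactification. But correspondences on $X$ seldom extend to a compactification, so one needs another source of Chow motives on which they act.

Wildeshaus [W1] found such a source in Bondarko's weight structure [Bo]. Fix an idempotent correspondence $e$, and assume:

**(W)** *the direct factor $\partial M(X)^e$ of the boundary motive is without weights $-1$ and $0$.*

Then $u:M(X)^e\to M^c(X)^e$ factors through a canonical Chow motive, the *interior motive* [W1, Thm. 4.3]. Correspondences act on it, it is a direct factor of any other factorization, and it realizes to interior cohomology. Condition (W) is strong. Over $\mathbb C$ and for $e=1$, it forces $X$ to be proper (apply [W1, Thm. 4.7 (c)] to $H^0$).

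If the boundary motive is of Abelian type, then (W) can be read off its cohomology [W2, Thm. 2.2]; see [W3] for a relative version. When (W) fails, finite dimensionality of the boundary still yields the absolute intersection motive [W4] and intermediate extensions [W5]. These are unique only up to non-unique isomorphism, so correspondences are lifted one at a time, and not as an algebra. Vaish [Va] and Rastogi–Vaish [RV] obtain canonical motivic intersection complexes for threefolds and for certain Shimura varieties. These are attached to a given compactification.

We improve [W1, Thm. 4.3] in two ways.

First, *no hypothesis on weights is needed to obtain a Chow motive with an action*. Let $R$ be a finitely generated commutative algebra of correspondences, or an algebra which is finite over a central sub-algebra of this kind. Suppose that $\dim X\le3$, or that the boundary motive is finite dimensional. Then $u$ factors $R$-equivariantly through a Chow motive $N$ (Theorem 4.1). In dimension at most three, and for boundaries of Abelian type, $N$ realizes to interior cohomology at every system of eigenvalues at which boundary cohomology avoids the two critical weights. For threefolds, this also gives a cohomological criterion which, unlike that of [W2], does not assume Abelian type.

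Second, we determine *exactly when the interior motive exists*, with its universal properties. This is so if and only if the class of $e$ in the Chow group of $X\times X$ extends to a class which vanishes on the boundary (Theorems 2.1 and 4.3). The condition follows from (W), makes sense integrally, and often holds with $e=1$. It cannot be dropped. Even modulo homological equivalence, its validity for all $X$ is equivalent to a standard conjecture (Theorem 4.6).

The article is organized as follows. Section 1 collects known facts. Section 2 contains the abstract arguments. Its main idea is to *create* the gap required in [W1], by attaching equivariant cells; the Artin–Rees lemma keeps these cells of finite rank. Section 3 shows that on the boundary of a threefold, the motives not known to be finite dimensional lie canonically on one side of the gap or the other. Section 4 contains the main results and examples, and states what remains open.

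**Notation and conventions.** As in [W1], $k$ is a perfect field admitting resolution of singularities, and $F$ is a commutative flat $\mathbb Z$-algebra. We work in the category $DM_{gm}(k)_F$ of [V], and write $M\{n\}:=M(n)[2n]$. The scheme $X$ is smooth, separated, and of pure dimension $d$. The *fibre* of a morphism is the shift by $[-1]$ of its cone. Whenever cohomology is mentioned, we assume $k\subset\mathbb C$ and $F=\mathbb Q$. Then $H^n$ is the contravariant Hodge realization, and $H^n_!(X)$ is the image of $H^n_c(X)\to H^n(X)$.

## 1 Weight structures and models

Let $\mathcal C$ be a triangulated category with a bounded weight structure [Bo], whose heart $\mathcal H$ is pseudo-Abelian. Signs are as in [W1]: the shift $[1]$ raises weights by one, and there are no non-zero morphisms from weights $\le0$ to weights $\ge1$. Fix a morphism
$$u:M_-\longrightarrow M_+,$$
with $M_-$ of weights $\le0$ and $M_+$ of weights $\ge0$. Denote its fibre by $C$.

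**Definition 1.1.** A *factorization* of $u$ is a diagram $M_-\xrightarrow{\pi}N\xrightarrow{i}M_+$ with $N\in\mathcal H$ and $i\pi=u$. It is a *model* if the fibre of $\pi$ is of weights $\le-1$, and the fibre of $i$ is of weights $\ge0$.

By the octahedral axiom, any weight filtration $C_{\le-1}\to C\to C_{\ge0}$ yields a model [W4, Constr. 2.1].

**Theorem 1.2** ([W1, Prop. 2.2, Thm. 2.4]). *Suppose that $C$ is without weights $-1$ and $0$. Then there is a model $(G,\pi_0,i_0)$ whose two fibres are of weights $\le-2$ and $\ge1$. The morphisms*
$$\pi_0^*:\operatorname{Hom}(G,-)\to\operatorname{Hom}(M_-,-),\qquad i_{0*}:\operatorname{Hom}(-,G)\to\operatorname{Hom}(-,M_+)\tag{1}$$
*of functors on $\mathcal H$ are isomorphisms. The endomorphism ring of $u$ acts on $G$, and $\pi_0$, $i_0$ are equivariant.*

**Definition 1.3.** A *presentation* of $u$ is a factorization $(N,\pi,i)$ together with morphisms $A\xrightarrow{a}N\xrightarrow{b}B$ in $\mathcal H$, such that
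$$\operatorname{Hom}(T,A)\to\operatorname{Hom}(T,N)\to\operatorname{Hom}(T,M_+)\to0,$$
$$\operatorname{Hom}(B,T')\to\operatorname{Hom}(N,T')\to\operatorname{Hom}(M_-,T')\to0$$
are exact for all $T$ of weights $\le0$ and all $T'$ of weights $\ge0$.

Every model extends to a presentation. Let $K$ be the fibre of $i$, and $L$ the cone of $\pi$. Weight filtrations give $A\to K$ with cone of weights $\ge1$, and $L\to B$ with fibre of weights $\le-1$, where $A,B\in\mathcal H$. Exactness follows from orthogonality. We call such a presentation *standard*.

**Lemma 1.4.** *Fix presentations of $u$ and of a second morphism $u':M'_-\to M'_+$ of the same kind.*

(a) *A morphism $s:N\to N'$ satisfies $i's\pi=0$ if and only if $s=a'h+h'b$ for some $h,h'$.*

(b) *For any factorization $(N_1,f,g)$ of $u$, one can write $f=\tilde f\pi$ and $g=i\tilde g$. Then $\tilde g\tilde f=1+ah+h'b$ for some $h,h'$.*

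(c) *Any morphism $r=(r_-,r_+)$ from $u$ to $u'$ lifts to $\tilde r:N\to N'$, with $\tilde r\pi=\pi'r_-$ and $i'\tilde r=r_+i$.*

*Proof.* (a) If $i's\pi=0$, then $s\pi=a'x$ for some $x:M_-\to A'$, and $x=h\pi$. Thus $s-a'h$ factors through $b$. The converse is clear.

(b) This follows from the definition and from (a).

(c) Choose $r_1$ with $r_1\pi=\pi'r_-$, and $r_2$ with $i'r_2=r_+i$. By (a), $r_1-r_2=a'h+h'b$. Put $\tilde r:=r_1-h'b=r_2+a'h$. **q.e.d.**

For the rest of the section, $\mathcal C=DM_{gm}(k)_F$. Its heart is the category of Chow motives.

**Example 1.5.** Let $\tilde X$ be a smooth compactification of $X$, with complement $D$. By localization and duality [V, Prop. 4.1.5, Thm. 4.3.7], the fibre of $M(\tilde X)\to M^c(X)$ is $M(D)$, and the cone of $M(X)\to M(\tilde X)$ is $M(D)^\vee\{d\}$. Hence $M(\tilde X)$ is a model of $u_X:M(X)\to M^c(X)$, and of any direct factor of $u_X$.

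Suppose that $D=\bigcup D_j$ is a simple normal crossing divisor. Then $M(D)$ is a successive extension of the $M(D_I)[|I|-1]$, where $D_I=\bigcap_{j\in I}D_j$. We get a standard presentation of $u_X$ with
$$A=\bigoplus_jM(D_j),\qquad B=\bigoplus_jM(D_j)\{1\}.$$
Here $a$ is induced by the inclusions, and $b$ is its transpose.

If $M$ is of weights $\le m$ (resp. $\ge m$), then $H^n(M)$ is of weights $\ge n-m$ (resp. $\le n-m$).

**Lemma 1.6.** *For a standard presentation, $\ker H^n(\pi)=\operatorname{im}H^n(b)$ and $\operatorname{im}H^n(i)=\ker H^n(a)$.*

*Proof.* The kernel of $H^n(\pi)$ is the image of $H^n(L)$. By strictness, it is the image of $W_nH^n(L)$. This subspace comes from $H^n(B)$, because $H^n$ of the fibre of $L\to B$ is of weights $\ge n+1$. The second equality is dual. **q.e.d.**

We call a geometrical motive *of Abelian type* (resp. *finite dimensional*) if it lies in the thick sub-category generated by Chow motives of Abelian type [W2, Def. 1.1] (resp. by finite dimensional Chow motives [Ki]). The first property implies the second [W2, Prop. 1.8]. Twists of motives of curves are of Abelian type.

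**Theorem 1.7** ([W2, Thm. 1.13]). *A motive $M$ of Abelian type is without weights $-1$ and $0$ if and only if $H^n(M)$ is without weights $n$ and $n+1$, for all $n$.*

**Lemma 1.8.** *Let $F=\mathbb Q$. Every endomorphism $f$ of a finite dimensional geometrical motive is algebraic over $\mathbb Q$.*

*Proof.* For Chow motives, the endomorphisms modulo numerical equivalence form an algebra of finite dimension, and numerically trivial endomorphisms are nilpotent [Ki, Prop. 7.5].

In general, use induction on the length of the range of weights. The weight structure restricts to finite dimensional motives [Bo, Thm. 4.3.2, Lemma 5.2.1], and $f$ extends to any weight filtration. If a polynomial $P$ kills the endomorphisms induced on both terms, then $P(f)^2=0$. **q.e.d.**

## 2 Weight zero without gaps

We return to an abstract $\mathcal C$, and fix a presentation of $u$. Let $\mathfrak n$ be an ideal of morphisms of $\mathcal H$, and $\mathcal A$ the pseudo-Abelian completion of $\mathcal H/\mathfrak n$. For an additive functor $\Phi$ from $\mathcal A$ to Abelian groups, define the *interior homology*
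$$\Phi_!(u):=\operatorname{im}\bigl(\ker\Phi(b)\to\operatorname{coker}\Phi(a)\bigr).$$
Homology of composable pairs in this sense goes back to Adelman [Ad].

In the situation of Lemma 1.4 (c), $\tilde ra$ factors through $a'$, and $b'\tilde r$ factors through $b$. Two lifts of $r$ differ by a morphism factoring through $b$. Hence $\Phi_!(u)$ is functorial in $u$, and independent of the presentation.

**Theorem 2.1.** *The following are equivalent.*

(i) *There is $s\in\operatorname{End}_{\mathcal A}(N)$ such that $sa=0$, $bs=0$, and $1-s=ah+h'b$ for some $h,h'$.*

(ii) *There are $G\in\mathcal A$ and isomorphisms $\Phi(G)\cong\Phi_!(u)$, natural in $\Phi$.*

*If $\mathfrak n=0$, they are also equivalent to each of the following.*

(iii) *There is a factorization $(G,\pi_0,i_0)$ for which both morphisms (1) are split monomorphisms.*

(iv) *There are $G\in\mathcal H$ and, for each factorization $(N_1,f,g)$, morphisms $G\xrightarrow{\alpha}N_1\xrightarrow{\beta}G$ with $\beta\alpha=1$ and $g\alpha\beta f=u$, compatible with all morphisms of factorizations.*

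*Any $G$ as in (iii) or (iv) satisfies (ii).*

*Proof.* Assume (i). Then $s(1-s)s=0$, so $s^2$ is idempotent. Moreover $1-s^2=ah+(h'+sh')b$. Replacing $s$ by $s^2$, and calling its image $G$, we obtain
$$G\xrightarrow{\iota}N\xrightarrow{\rho}G,\qquad\rho\iota=1,\quad b\iota=0,\quad\rho a=0,\quad1-\iota\rho=ah+h'b.\tag{2}$$

For $x\in\ker\Phi(b)$ we have $x-\Phi(\iota\rho)x=\Phi(ah)x$. So $\iota$ and $\rho$ induce mutually inverse maps between $\Phi(G)$ and $\Phi_!(u)$. This proves (ii).

If $\mathfrak n=0$, put $\pi_0:=\rho\pi$ and $i_0:=i\iota$. Then $i_0\pi_0=u$. The rules $x\pi\mapsto x\iota$ and $iy\mapsto\rho y$ are well defined retractions of (1), whence (iii). For (iv), put $\alpha:=\tilde f\iota$ and $\beta:=\rho\tilde g$. These do not depend on the choice of $\tilde f$ and $\tilde g$, so they are compatible with morphisms of factorizations. By Lemma 1.4 (b), we have $\beta\alpha=1$, $g\alpha=i_0$ and $\beta f=\pi_0$.

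(ii)$\Rightarrow$(i). Take $\Phi=\operatorname{Hom}(G,-)$. The image of $1_G$ is represented by some $\iota:G\to N$ with $b\iota=0$. By naturality, the isomorphism is induced by $\Phi(\iota)$ for every $\Phi$.

Next let $\Phi$ be the cokernel of $b^*:\operatorname{Hom}(B,-)\to\operatorname{Hom}(N,-)$. The class of $1_N$ lies in $\ker\Phi(b)$. Surjectivity gives $\rho:N\to G$ with $1-\iota\rho=ah+h'b$.

Finally let $\Phi$ be the cokernel of $(ba)^*:\operatorname{Hom}(B,-)\to\operatorname{Hom}(A,-)$. Since $\iota\rho a=a(1-ha)-h'ba$, the class of $\rho a$ in $\Phi(G)$ maps to zero in $\Phi_!(u)$. Injectivity gives $\rho a=h''ba$. Then $s:=\iota(\rho-h''b)$ satisfies (i).

(iii)$\Rightarrow$(i). Write $\pi_0=\rho_0\pi$ and $i_0=i\iota_0$. Let $\iota:G\to N$ and $\rho:N\to G$ be the images of $\pi$ and $i$ under the retractions. By naturality, $b\iota=0$, $\rho a=0$ and $\rho_0\iota=1=\rho\iota_0$. Multiply $\iota_0\rho_0=1+ah+h'b$ by $\iota$ on the right, or by $\rho$ on the left. This gives $\iota_0=\iota+ah\iota$ and $\rho_0=\rho+\rho h'b$. The relations (2) follow, for new $h,h'$.

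(iv)$\Rightarrow$(i). Consider the factorization $(N\oplus A,(\pi,0),(i,0))$. Both $(1,0)$ and $(1,a)$ are morphisms of factorizations $N\oplus A\to N$. Hence $\beta_Na=0$. Dually, $b\alpha_N=0$. By Lemma 1.4 (a), the pair $(\alpha_N,\beta_N)$ satisfies (2). **q.e.d.**

**Definition 2.2.** If these conditions hold, we call $u$ *regular modulo $\mathfrak n$* (simply *regular* if $\mathfrak n=0$), and $G$ its *interior object*.

The name refers to von Neumann regularity: (i) says that $u$ admits a generalized inverse on the level of weight complexes.

**Corollary 2.3.** *The interior object is unique up to unique isomorphism, and is an additive functor of $u$. Direct factors of a morphism which is regular modulo $\mathfrak n$ are regular modulo $\mathfrak n$. If $\mathfrak n=0$, then $\pi_0$ and $i_0$ are canonical and functorial.*

*Proof.* The first two claims follow from (ii) and Yoneda's lemma. A morphism $r:u\to u'$ induces $\rho'\tilde r\iota:G\to G'$. As $\rho'\tilde ra=0$, we get
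$$(\rho'\tilde r\iota)\pi_0=\rho'\tilde r(1-ah-h'b)\pi=\pi_0'r_-.$$
The computation for $i_0$ is dual. **q.e.d.**

**Example 2.4.** Suppose that $A$, $N$, $B$ lie in a full semi-simple Abelian sub-category of $\mathcal A$. Then (i) holds. Indeed, let $G$ be a complement of $\ker b\cap\operatorname{im}a$ in $\ker b$, and write $N=G\oplus\operatorname{im}a\oplus N''$. The second projector factors through $a$, and the third through $b$.

We now turn to morphisms which need not be regular. Assume that $\mathcal C$ is the homotopy category of an idempotent complete, $\mathbb Q$-linear stable $\infty$-category.

Let $R$ be a $\mathbb Q$-algebra. An *action* of $R$ on $E$ is a morphism of algebras $R\to\operatorname{End}_{\mathcal C}(E)$. An *$R$-module* is an object $E$ with a homotopy coherent action, that is, a morphism of algebras $R\to\operatorname{REnd}(E)$ in the sense of [Lu]. Morphisms of $R$-modules have cones, computed on the underlying objects. For $T\in\mathcal C$ and an ordinary $R$-module $V$ of finite dimension, we have
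$$\operatorname{Hom}_R(V\otimes T,E)=\operatorname{Hom}_{D(R)}\bigl(V,\operatorname{RHom}(T,E)\bigr).\tag{3}$$
Weights and annihilators of $R$-modules always refer to the underlying objects of $\mathcal C$.

**Definition 2.5.** The algebra $R$ is *admissible* if it is a finite module over a finitely generated central sub-algebra $Z$. We then fix such a $Z$.

The next lemma is a standard argument from local cohomology.

**Lemma 2.6.** *Let $R$ be admissible, and $Y$ a complex of ordinary $R$-modules whose cohomology is killed by $z_1,\dots,z_r\in Z$. Every $y\in H^0(Y)$ is the image of $1$ under a morphism $R/(z_1^n,\dots,z_r^n)\to Y$ in $D(R)$, for some $n\ge1$.*

*Proof.* Let $K_n$ be the Koszul complex of $R$ on $z_1^n,\dots,z_r^n$. The colimit of the complexes $\operatorname{Hom}_R(K_n,Y)$ is the total complex of $Y\to\bigoplus_jY[z_j^{-1}]\to\cdots$. All terms but the first are acyclic. Thus $y$ extends to a morphism $K_m\to Y$, for some $m$.

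As $R$ is finite over the Noetherian ring $Z$, the projective systems $(H_q(K_n))_n$, $1\le q\le r$, are essentially zero [SGA2, Exp. II, Lemme 9]. Between complexes with homology in degrees $1,\dots,r$, a composition of $r$ morphisms which vanish on homology is zero in $D(R)$. So for $n\gg m$, the morphism $K_n\to K_m$ vanishes on $\tau_{\ge1}K_n$. It therefore factors through $H_0(K_n)=R/(z_1^n,\dots,z_r^n)$. **q.e.d.**

**Proposition 2.7.** *Let $R$ be admissible, and $E$ an $R$-module killed by an ideal $J\subset Z$ of finite codimension. Then there is an exact triangle of $R$-modules*
$$E_{\le-1}\to E\to E_{\ge0},$$
*whose outer terms are of weights $\le-1$ and $\ge0$, and are killed by a power of $J$.*

*Proof.* Let $E\ne0$ be of weights $\ge m$. We use descending induction on $m\le0$, the case $m=0$ being trivial.

Choose $y:T\to E$ in $\mathcal C$, with $T$ pure of weight $m$ and with cone of weights $\ge m+1$. Apply Lemma 2.6 to $\operatorname{RHom}(T,E)$ and to generators of $J$. By (3), $y$ extends to a morphism of $R$-modules
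$$V\otimes T\to E,\qquad V=R/(z_1^n,\dots,z_r^n).$$
Here $V$ is non-zero and of finite dimension.

Let $E'$ be the cone of this morphism. In $\mathcal C$, it is an extension of the cone of $y$ and of $(V/\mathbb Q)\otimes T[1]$. It is therefore of weights $\ge m+1$. It is killed by a power of $J$, since $E$ and $V\otimes T$ are. Apply the induction hypothesis to $E'$, and put $E_{\ge0}:=E'_{\ge0}$. The fibre of $E\to E_{\ge0}$ is an extension of $V\otimes T$ and $E'_{\le-1}$, so it has the required properties. **q.e.d.**

**Assumption 2.8.** There are exact triangles $C^-\to C\to C'$ and $C^0\to C'\to C^+$ in $\mathcal C$ such that:

1. $C^-$ is of weights $\le-1$, and $C^+$ is of weights $\ge0$;
2. $\operatorname{RHom}(C^-,C^0)=\operatorname{RHom}(C^-,C^+)=\operatorname{RHom}(C^0,C^+)=0$;
3. every endomorphism of $C^0$ is algebraic over $\mathbb Q$.

**Theorem 2.9.** *Let $u$ be a morphism of $R$-modules satisfying Assumption 2.8. Suppose that $R$ is admissible, or that $C^0$ is without weights $-1$ and $0$. Then $u$ has a model $(N,\pi,i)$ with an action of $R$ on $N$ for which $\pi$ and $i$ are equivariant.*

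*Proof.* The forgetful morphism $\operatorname{REnd}(C^-\to C)\to\operatorname{REnd}(C)$ has fibre $\operatorname{RHom}(C^-,C')[-1]=0$. So the first triangle of Assumption 2.8 is a triangle of $R$-modules. The same argument applies to the second.

We decompose $C^0=C^g\oplus C^b$ as an $R$-module, with $C^g$ without weights $-1$ and $0$. If $C^0$ is without these weights, take $C^b=0$.

Otherwise $R$ is admissible. By condition 3, $Z$ acts on $C^0$ through an algebra of finite dimension. For a maximal ideal $\mathfrak m$ of $Z$, form the ind-object $C^0_{\mathfrak m}:=R_{\mathfrak m}\otimes_RC^0$. We have $\operatorname{Hom}(T,C^0_{\mathfrak m})=\operatorname{Hom}(T,C^0)_{\mathfrak m}$ for all $T\in\mathcal C$. Hence $C^0$ is the finite direct sum of the $R$-modules $C^0_{\mathfrak m}$, and $C^0_{\mathfrak m}$ is killed by a power of $\mathfrak m$. Call $\mathfrak m$ *good* if $C^0_{\mathfrak m}$ is without weights $-1$ and $0$, and *bad* otherwise. Let $C^g$ and $C^b$ be the corresponding partial sums.

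Proposition 2.7 gives a triangle of $R$-modules $C^b_{\le-1}\to C^b\to C^b_{\ge0}$, whose terms are killed by a product of bad ideals. Put
$$C_1:=C\times_{C'}C^b_{\le-1},\qquad C_2:=C\times_{C'}(C^b_{\le-1}\oplus C^g).$$
Let $M'_-$ and $M'_+$ be the cones of $C_1\to M_-$ and $C_2\to M_-$. Then $u$ is the composition of morphisms of $R$-modules
$$M_-\longrightarrow M'_-\xrightarrow{\ u'\ }M'_+\longrightarrow M_+.$$
Their fibres are $C_1$, $C^g$ and $C_3:=\operatorname{cone}(C_2\to C)$, and there are exact triangles
$$C^-\to C_1\to C^b_{\le-1},\qquad C^b_{\ge0}\to C_3\to C^+.\tag{4}$$

Thus $C_1$ is of weights $\le-1$, and $C_3$ is of weights $\ge0$. It follows that $M'_-$ is of weights $\le0$, and $M'_+$ of weights $\ge0$. So Theorem 1.2 applies to $u'$. It gives an equivariant model $N$ of $u'$, which by the bounds on $C_1$ and $C_3$ is also a model of $u$. **q.e.d.**

## 3 Example: the boundary of a threefold

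In this section, $k$ is of characteristic zero, $F=\mathbb Q$ and $d=3$. The boundary of $X$ consists of arbitrary surfaces, so Lemma 1.8 is not available. We separate the transcendental motives by orthogonality, in the spirit of [KMP] and of the truncations used in [Va, RV].

**Theorem 3.1.** *Let $C$ be a direct factor of $\partial M(X)$.*

(a) *Assumption 2.8 holds, with $C^0$ of Abelian type.*

(b) *The long exact cohomology sequences of the two triangles break up into short exact sequences.*

*Proof.* For a smooth projective surface $S$, there is a self-dual decomposition
$$M(S)=h_0\oplus h_1\oplus t_2\oplus h_2^{alg}\oplus h_3\oplus h_4$$
[KMP, Prop. 7.2.1, Prop. 7.2.3]. Put $P(S):=h_0\oplus h_1\oplus t_2$. Its cohomology is $H^0\oplus H^1\oplus H^2_{tr}$, and its projector kills divisor classes over every extension of $k$. The other three terms are direct factors of motives $M(Y)\{1\}$, with $Y$ smooth projective of dimension $\le1$.

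Let $\mathcal D^+$ be the thick sub-category generated by all $P(S)$, and $\mathcal D^0$ the one generated by all such $M(Y)\{1\}$. The duality $\mathbb DM:=M^\vee\{3\}$ preserves $\mathcal D^0$. Put $\mathcal D^-:=\mathbb D\mathcal D^+$.

We claim that
$$\operatorname{Hom}(M(Y)\{1\},P(S)[j])=0$$
for every smooth projective $Y$ and every $j$. We may assume $k$ algebraically closed, and $Y$, $S$ connected. The group is a direct factor of $H^{2+j}_{\mathcal M}(Y\times S,\mathbb Q(1))$, which vanishes unless $j=-1$ or $0$. Classes pulled back from $Y$ factor through $h_4$. For $j=-1$, all classes are of this kind. For $j=0$, a divisor class belonging to $P(S)$ vanishes on $S_{k(Y)}$, so it too comes from $Y$. The claim follows.

The generators of $\mathcal D^0$ and $\mathcal D^-$ are twists by $\{1\}$ of effective Chow motives. So there are no non-zero morphisms from $\mathcal D^0$ or $\mathcal D^-$ to $\mathcal D^+$. By duality, there are none from $\mathcal D^-$ to $\mathcal D^0$.

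Consider the motives $M$ which admit triangles $M^-\to M\to M'$ and $M^0\to M'\to M^+$, with $M^-$, $M^0$, $M^+$ in $\mathcal D^-$, $\mathcal D^0$, $\mathcal D^+$. As for any semi-orthogonal decomposition, they form a thick sub-category $\mathcal D$, on which the three components are exact functors.

Choose a compactification with simple normal crossing boundary $D$. Each $M(D_I)$ is the sum of a Chow motive in $\mathcal D^+$ and one in $\mathcal D^0$. By Example 1.5, $M(D)$ therefore lies in $\mathcal D$, with $M(D)^-=0$ and $M(D)^+$ of weights $\ge0$. The same example gives an exact triangle
$$(\mathbb DM(D))[-1]\to\partial M(X)\to M(D).$$
Hence $\partial M(X)\in\mathcal D$. The component $\partial M(X)^+=M(D)^+$ is of weights $\ge0$, and $\partial M(X)^-=\mathbb D(M(D)^+)[-1]$ is of weights $\le-1$. These properties pass to $C$. Objects of $\mathcal D^0$ are of Abelian type, so Lemma 1.8 completes the proof of (a).

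For (b), consider the simple sub-quotients of the cohomology of objects in the three categories.

- For $\mathcal D^+$, each has a non-zero component of type $(p,0)$, by the Lefschetz $(1,1)$ theorem.
- For $\mathcal D^0$, only types $(p,q)$ with $1\le p,q\le2$ occur.
- For $\mathcal D^-$, only types with $p,q\ge1$ occur, and each has a non-zero component of type $(3,q)$.

These three classes are disjoint, so the connecting morphisms vanish. **q.e.d.**

## 4 Correspondences, boundary motive and interior motive

Let $c_{1,2}(X,X)$ be the algebra of correspondences which are finite over both factors. Let $\bar c_{1,2}(X,X)$ be its quotient acting faithfully on the triangle $\partial M(X)\to M(X)\to M^c(X)$ [W1, Sect. 4]. Fix an idempotent $e\in\bar c_{1,2}(X,X)\otimes F$, and consider
$$u:M(X)^e\longrightarrow M^c(X)^e,\qquad C=\partial M(X)^e.$$
We do not assume (W).

**Theorem 4.1.** *Let $F=\mathbb Q$. Let $R$ be a sub-algebra of $c_{1,2}(X,X)\otimes\mathbb Q$ whose centre contains a representative of $e$. Suppose that $C$ is finite dimensional, or that $d\le3$ and $k$ is of characteristic zero.*

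(a) *If $R$ is admissible, then there is an effective Chow motive $N$ with an action of $R$, and an $R$-equivariant model*
$$M(X)^e\xrightarrow{\ \pi\ }N\xrightarrow{\ i\ }M^c(X)^e.$$

*For the remaining parts, suppose that $k\subset\mathbb C$, and that $C$ is of Abelian type or $d\le3$.*

(b) *The model in (a) can be chosen with the following property. Let $\mathfrak m$ be any maximal ideal of $Z$ such that $H^n(C)_{\mathfrak m}$ is without weights $n$ and $n+1$, for all $n$. Then $\pi$ and $i$ identify $H^n(N)_{\mathfrak m}$ with $H^n_!(X)^e_{\mathfrak m}$, for all $n$.*

(c) *If $H^n(C)$ is without weights $n$ and $n+1$ for all $n$, then (a) holds for arbitrary $R$, with $H^n(N)=H^n_!(X)^e$. Moreover, $N$ is a direct factor of the motive of every smooth compactification of $X$.*

*Proof.* (a) The algebra $R$ acts on the sheaves with transfers $L(X)\subset L^c(X)$ which define $M(X)$ and $M^c(X)$. So $u_X$ is a morphism of $R$-modules. Invert the central representative of $e$. On the underlying objects, this is the telescope of $e$, which is the image of $e$. Thus $u$ is a morphism of $R$-modules.

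If $C$ is finite dimensional, then Assumption 2.8 holds with $C^\pm=0$, by Lemma 1.8. This includes $d\le2$, where $C$ is of Abelian type by Example 1.5. For $d=3$, use Theorem 3.1. In either case, Theorem 2.9 applies.

The objects $T$ in Proposition 2.7 can be chosen effective. Then $u'$ has an effective model. By Theorems 1.2 and 2.1, $N$ is a direct factor of it, hence effective.

(b) Keep the notation of the proof of Theorem 2.9. The cohomology of $C^-$, $C^0$ and $C^+$ consists of sub-quotients of that of $C$, by Theorem 3.1 (b) if $C^\pm\ne0$. By Theorem 1.7, $\mathfrak m$ is therefore good. Hence (4) gives
$$H^{n-1}(C_1)_{\mathfrak m}=H^{n-1}(C^-)_{\mathfrak m},\qquad H^n(C_3)_{\mathfrak m}=H^n(C^+)_{\mathfrak m},$$
and both are without weight $n$.

The first surjects onto the kernel of $H^n(M'_-)_{\mathfrak m}\to H^n(M_-)_{\mathfrak m}$. The second contains the cokernel of $H^n(M_+)_{\mathfrak m}\to H^n(M'_+)_{\mathfrak m}$. By the bounds in Theorem 1.2, $H^n(M'_+)\to H^n(N)$ is surjective, and $H^n(N)\to H^n(M'_-)$ is injective. Since $H^n(N)$ is pure of weight $n$, it follows that $H^n(i)_{\mathfrak m}$ is surjective and $H^n(\pi)_{\mathfrak m}$ is injective.

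(c) By Theorem 1.7, $C^0$ is without weights $-1$ and $0$. So Theorem 2.9 applies to any $R$, with $C^b=0$. The argument for (b) works without localizing.

The cone $L$ of $\pi$ is an extension of $C^-[1]$ and an object of weights $\le-1$. The fibre $K$ of $i$ is an extension of $C^+$ and an object of weights $\ge1$. Hence $\operatorname{Hom}(L,K)=0$.

Let $N_1$ be any other model. By Lemma 1.4 (c), the identity of $u$ lifts to $\varphi:N\to N_1$ and $\psi:N_1\to N$. The difference $\nu:=\psi\varphi-1$ satisfies $\nu\pi=0$ and $i\nu=0$. It thus factors through $L$, and also through $K$. So $\nu^2=0$, and $\psi\varphi$ is invertible. Now use Example 1.5. **q.e.d.**

**Remark 4.2.** Two weaker forms of (a) hold for *every* $X$.

(a) The weight complex functor is an exact functor of stable $\infty$-categories [So]. Compose it with the passage to homological motives. All spaces of morphisms in the target are then of finite dimension, so Theorem 2.9 applies to the image of $u$, with $C^\pm=0$. For admissible $R$, this gives an equivariant model which is a homological motive.

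(b) Direct factors of arbitrary direct sums of Chow motives form a negative sub-category, by compactness. They are thus the heart of a bounded weight structure [Bo, Thm. 4.3.2]. There, the induction of Proposition 2.7 works with $V=R$, for any $R$ and with no condition on annihilators. The cone of $C_{\le-1}\to M_-$ is then an equivariant model, possibly of infinite rank.

Our second main result concerns the canonical part of [W1, Thm. 4.3]. If $u$ is regular, we denote its interior object by $M_!(X)^e$, and call it the *$e$-part of the interior motive*. By Theorem 2.1, regularity is necessary as well as sufficient for each of the universal properties (ii)–(iv).

**Theorem 4.3.** *Let $F$ be arbitrary.*

(a) *Suppose that $u$ is regular. Then $u$ factors canonically through the effective Chow motive $M_!(X)^e$. This factorization is equivariant for the algebra of all $z\in\bar c_{1,2}(X,X)\otimes F$ with $ze=eze$. The motive $M_!(X)^e$ is a direct factor of every factorization of $u$, compatibly with morphisms of factorizations. Its cohomology is $H^*_!(X)^e$.*

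(b) *Condition (W) implies that $u$ is regular, and $M_!(X)^e$ is then the motive $\operatorname{Gr}_0M(X)^e$ of* [W1].

(c) *Let $\tilde X$ be a smooth compactification of $X$ with simple normal crossing boundary $\bigcup D_j$. Then $u$ is regular if and only if the class of $e$ in $CH^d(X\times X)\otimes F$ extends to a class on $\tilde X\times\tilde X$ whose pull-backs to all $D_j\times\tilde X$ and all $\tilde X\times D_j$ vanish.*

*Proof.* (a) Apply Theorem 2.1 and Corollary 2.3, noting that $u$ has an effective model. For the cohomology, let $\Phi$ be the dual of $H^n$. By Lemma 1.6, $\Phi_!(u)$ is dual to $H^n_!(X)^e$.

(b) By Theorem 1.2, the morphisms (1) are isomorphisms. So condition 2.1 (iii) holds.

(c) Use the presentation $(N,\pi,i,a,b)$ of $u_X$ from Example 1.5. We have
$$\operatorname{End}(N)=CH^d(\tilde X\times\tilde X)\otimes F,\qquad\operatorname{Hom}(M(X),M^c(X))=CH^d(X\times X)\otimes F.$$
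The map $s\mapsto is\pi$ is restriction, and the class of $e$ is $u_Xe$. So the condition in (c) asks for $s$ such that
$$sa=0,\qquad bs=0,\qquad is\pi=u_Xe.\tag{5}$$

Let $\tilde e\in\operatorname{End}(N)$ lift $e$, as in Lemma 1.4 (c). We claim that
$$a^e:=(a,1-\tilde e):A\oplus N\to N,\qquad b^e:=(b,1-\tilde e):N\to B\oplus N$$
give a presentation of $u$. Indeed, $eia^e=0$. If $x:T\to N$ satisfies $eix=0$, then $\tilde ex=ay$ for some $y$, and $x=ay+(1-\tilde e)x$. The argument for $b^e$ is dual. By Lemma 1.4 (a), regularity of $u$ thus asks for $s$ such that
$$sa^e=0,\qquad b^es=0,\qquad e\,is\pi\,e=u_Xe.\tag{6}$$

If (6) holds, then $s=\tilde es\tilde e$. So $is\pi=e\,is\pi\,e$, and (5) holds.

Conversely, assume (5). Both $\tilde ea$ and $\tilde e(1-\tilde e)$ are killed by $i$, so $\tilde ea^e$ factors through $a$. Dually, $b^e\tilde e$ factors through $b$. Hence $\tilde es\tilde e$ satisfies (6). **q.e.d.**

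The decompositions in (a) depend only on the choice of retractions of (1). Under (W) these are unique, and we recover the canonical complements of [W1, Thm. 4.3 (e)]. The absence of weights in $M(X)^e$ and $M^c(X)^e$ cannot be retained in general: together with the identification of their weight zero parts, it is equivalent to (W) [W1, Rem. 4.5].

**Example 4.4.** Take $e=1$.

(a) Let $\tilde X$ be a geometrically connected curve, and $X$ the complement of a non-empty finite set $S$ of rational points. The extensions of the diagonal are the classes $\Delta-\alpha\times\tilde X-\tilde X\times\beta$, with $\alpha,\beta\in F[S]$. For $P\in S$, the two pull-backs are $P-\beta$ and $P-\alpha$. So $u$ is regular if and only if all points of $S$ have the same class in $\operatorname{Pic}(\tilde X)\otimes F$.

This holds over $F=\mathbb Z$ for the once punctured curve, where (W) fails [W1, Ex. 4.12]. For a modular curve with rational cusps, it holds precisely when the order of the cuspidal group is invertible in $F$. That group is finite by the Manin–Drinfeld theorem.

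(b) The condition of Theorem 4.3 (c) is stable under products of varieties.

(c) If $F=\mathbb Q$, and $M(\tilde X)$ and the $M(D_j)$ are sums of Tate motives, then $u$ is regular by Example 2.4.

For the rest of the article, $F=\mathbb Q$. An adequate equivalence relation defines an ideal $\mathfrak n$ of the category of Chow motives. Modulo homological equivalence, regularity is a mild condition in low dimension.

**Theorem 4.5.** *Let $k\subset\mathbb C$ and $d\le3$. Let $\tilde X$ be a smooth projective compactification of $X$ with simple normal crossing boundary. Suppose that every global $2$-form on $\tilde X$ pulls back to zero on all $D_j$; this is automatic if $d\le2$.*

*Then $u$ is regular modulo homological equivalence, for every $e$. The interior homological motive of $X$ lifts to a direct factor of the Chow motive $M(\tilde X)$, whose cohomology is $H^*_!(X)$.*

*Proof.* By Corollary 2.3, we may take $e=1$. Write $A=A'\oplus T$, where $T=\bigoplus t_2(D_j)$ if $d=3$, and $T=0$ otherwise. Let $B'$ be the direct factor of $B$ dual to $A'$. Denote the corresponding components of $a$ and $b$ by $a'$ and $b'$.

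The image of $H^2(\tilde X)$ in $H^2_{tr}(D_j)$ has no component of type $(2,0)$, so it is zero. Hence the remaining components of $a$ and $b$ are homologically trivial.

Numerical motives are semi-simple [J]. By Example 2.4, there is $s=1-a'h-h'b'$ such that $sa'$ and $b's$ are numerically trivial. Now $A'$ and $B'$ are direct factors of sums of twisted motives of curves. So these morphisms are given by cycles on varieties of dimension $\le4$, where numerical and homological equivalence agree [Li]. This proves 2.1 (i) modulo homological equivalence.

The morphism $1-s$ factors through the finite dimensional motive $A'\oplus B'$, say $1-s=xy$. By Lemma 1.8, $yx$ is algebraic, hence so is $xy$. Thus $\mathbb Q[s]$ is of finite dimension, and the idempotent homology class of $s^2$ lifts to an idempotent in $\mathbb Q[s]$. The cohomology of its image is computed as in Theorem 4.3 (a). **q.e.d.**

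One would like the interior motive to exist with no hypothesis at all. Our last result determines when this is possible. It is modelled on Jannsen's characterization of numerical equivalence [J].

**Theorem 4.6.** *Let $\sim$ be an adequate equivalence relation. Then $u_X$ is regular modulo $\sim$ for all smooth $X$ over $k$ if and only if $\sim$ is numerical equivalence.*

*Proof.* The "if" part follows from [J] and Example 2.4.

Conversely, let $Y$ be smooth, projective and connected, and let $z\in CH^r(Y)\otimes\mathbb Q$ be numerically trivial, with $r\ge1$. We must show that $z\sim0$. We may pull back along a tower of projective bundles, since this is injective modulo $\sim$.

Write $z$ as a Chern character. By the splitting principle, we may assume that $z$ is a rational combination of $r$-th powers of divisor classes $\ell$. For an ample class $\eta$, the class $(\ell+m\eta)^r$ is polynomial in $m$. By interpolation, we may therefore assume that the $\ell$ are very ample. By Bertini's theorem (see [P] if $k$ is finite), $z$ is then a rational combination of classes of smooth sub-varieties $Y_j$.

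Choose distinct closed points $t_j\ne0$ of $\mathbb P^1$, and put
$$\tilde X:=Y\times\mathbb P^1,\qquad W:=\coprod_jY_j\times t_j,\qquad X:=\tilde X-W.$$
By Example 1.5, $u_X$ has a presentation with $N=M(\tilde X)$, $A=M(W)$ and $B=M(W)\{r+1\}$. Here $a$ is push-forward and $b$ is pull-back.

Let $c:=\dim W$, and view $\zeta:=z\times0$ as a morphism $\mathbb Q\{c\}\to N$. It factors through $a$. Also $b\zeta=0$, since $W$ does not meet $Y\times0$. Condition 2.1 (i) therefore gives
$$\zeta\sim s\zeta+ah\zeta+h'b\zeta\sim ah\zeta.$$
But $h\zeta$ is a numerically trivial cycle of maximal dimension on $W$, so it is zero. Hence $\zeta\sim0$, and $z\sim0$. **q.e.d.**

**Remark 4.7.** (a) For Chow motives, regularity cannot be dropped from Theorem 4.3. An elliptic curve minus two points whose difference is of infinite order is a counterexample, by Example 4.4 (a). For homological motives, Theorem 4.6 shows that dropping it is equivalent to the standard conjecture identifying homological and numerical equivalence.

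(b) These obstructions do not apply to Theorem 4.1 (a). Its conclusion would hold for every smooth $X$ if all Chow motives were finite dimensional, as conjectured by Kimura and O'Sullivan. We have not proved it unconditionally for $d\ge4$. Nor do we know whether admissibility of $R$ can be dropped while keeping $N$ of finite rank.
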